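# Global parameterizations of black-hole spacetimes beyond circularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many free functions are needed to describe a stationary, axisymmetric black hole from its horizon to infinity, without assuming circularity. Delaporte, Eichhorn and Held conjectured that six functions in ingoing Kerr form suffice, and Babichev and Mazza established this locally for analytic metrics. We prove that the conjecture holds globally for smooth deformations of Kerr that are small in $C^2$. We show that it is false in general, through explicit counterexamples that are arbitrarily close to Kerr in $C^{1,\alpha}$ for every $\alpha<1$.

We then provide a different six-function line element, which adds two functions to the Lewis-Papapetrou form. Under standard asymptotic and causal assumptions, it covers the exterior, axis and horizon of every such black hole in one regular chart. No smallness, analyticity, field equation or Killing horizon is required. Finally, we prove that five functions cannot suffice.

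## I. Introduction

A parameterized test of the Kerr paradigm can only constrain the spacetimes that its parameterization contains. Images and spectra of black holes depend on light that travels from the vicinity of the horizon to a distant observer. A parameterization must therefore be general on this entire region at once.

The most widely used parameterizations [1,2] assume circularity, i.e., invariance under the simultaneous reversal of time and azimuthal angle. This property fails for regular black holes based on a locality principle [3], for the disformed Kerr metric [4,5] and for recent solutions with primary hair [6]. Non-circular metrics are now also being compared with X-ray data [7].

Delaporte, Eichhorn and Held [8] proposed a parameterization with six functions in ingoing Kerr coordinates. They conjectured that it contains every stationary, axisymmetric, asymptotically flat black hole that arises by deforming Kerr, and they asked what the minimal general parameterization is. The strongest subsequent result known to us is due to Babichev and Mazza [9]. They constructed the required coordinates locally with the Cauchy-Kovalevskaya theorem, which needs an analytic metric, and left their global existence open.

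In this paper, we settle the conjecture and answer the question. The ingoing Kerr form is globally general close to Kerr, but its coordinates can develop caustics once the curvature deviates appreciably. We therefore construct a second parameterization, which needs no closeness to Kerr and has the smallest possible number of functions.

The paper is organized as follows. In Sec. II, we fix our conventions and review existing parameterizations. In Sec. III, we prove the conjecture near Kerr and disprove it in general. In Sec. IV, we derive the new parameterization, and in Sec. V we show that it is minimal. We conclude in Sec. VI. Two appendices contain the analytic estimates.

## II. Non-circular spacetimes: fundamentals and existing parameterizations

We consider smooth Lorentzian metrics on $\mathbb R\times I\times S^2$, with $I$ an interval. They are invariant under translations of $\mathbb R$, generated by $\xi$, and under rotations about an axis, generated by $\psi$. The vector $\psi$ is spacelike off the axis. Coordinates $(u,r,\chi=\cos\theta,\phi)$ are *adapted* if $\xi=\partial_u$, $\psi=\partial_\phi$, and $(\theta,\phi)$ are polar coordinates on smooth spheres.

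To treat the axis, we let $\theta$ run over a full meridian circle and write

$$g=\hat g+\rho^2(d\phi+B)^2. \tag{1}$$

Here, $\hat g$ is a Lorentzian metric and $B$ a one-form in the variables $(u,r,\theta)$. Along the circle, $\eta=\psi/\sin\theta$ is a smooth spacelike vector, and $\sin\theta\,B=g(\eta,\cdot)/g(\eta,\eta)$. Rotational invariance makes this one-form vanish at the poles. Hence $\hat g$, $\rho^2$ and $B$ are smooth on the circle and invariant under $\theta\to-\theta$. Conversely, smooth, even, periodic functions of $\theta$ are smooth functions of $\chi$ [10]. A change of adapted coordinates is thus regular on the axis if it is a diffeomorphism of the doubled meridian plane and respects this reflection.

The parameterization of [8] amounts to the four conditions

$$g_{rr}=g_{r\chi}=g_{u\chi}=g_{\phi\chi}=0, \tag{2}$$

which we call the *ingoing Kerr form*. In [8], the other six components are written as their Kerr values times $1+\Delta_i(r,\chi)$. We work with the components themselves, since the $\Delta_i$ can have poles where a Kerr component vanishes.

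Two other forms are close to our work. Ayón-Beato, Campuzano and García [11] use a local six-function form with isothermal coordinates orthogonal to the Killing vectors. It requires timelike orbits and therefore does not reach the horizon. Gourgoulhon and Bonazzola [12] describe non-circular stars by eight potentials, using maximal slices and isothermal meridional coordinates. We adopt these two gauge ideas in Sec. IV.

## III. Horizon-penetrating parameterization in ingoing Kerr form

### A. Global existence close to Kerr

We set $x=1/r$ and $\tilde g=x^2g$. For the Kerr metric in ingoing coordinates, $\tilde g$ is smooth and Lorentzian on $0\le x\le1/r_1$, for any $r_1>0$. Let $g_0$ be any metric of the form (2) with this property, for which $\psi$ is spacelike off the axis up to and including $x=0$. Besides Kerr, this includes the black holes of [3] with a non-negative mass function that is smooth in $1/r$.

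We call $g$ an *admissible deformation* of $g_0$ if $\tilde g$ is smooth on the same range, and

$$\tilde g=\tilde g_0\ \text{ at }x=0,\qquad \tilde g_{u\theta},\ \tilde g_{\phi\theta}=O(x^2). \tag{3}$$

In particular, every smooth deformation that vanishes at large $r$ is admissible. Norms of $g-g_0$ refer to $\tilde g-\tilde g_0$ on $[0,1/r_1]\times S^2$.

**Result 1.** *Fix $r_0>r_1$. There are $\epsilon_0,C>0$ such that every admissible deformation with $\epsilon=\|g-g_0\|_{C^2}<\epsilon_0$ takes the form (2) in smooth adapted coordinates with range $r\ge r_0$, $-1\le\chi\le1$. These cover all points whose original radius exceeds $r_0+C\epsilon$. The transformation agrees with the identity to first order at $x=0$.*

For subextremal Kerr, we choose $r_0$ between the two horizons. The nearby surfaces of constant $r$ stay spacelike under the deformation, so the chart contains the deformed event horizon. The last statement ensures that the fall-off $\Delta_i\to0$ required in [8] is inherited from the original components.

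To prove Result 1, we turn the gauge conditions into an evolution in $x$ that loses no derivatives. Because Eq. (2) is conformally invariant, we work with $\tilde g$ and drop the tilde. We express the old coordinates through the new ones as $(u+U,Y,\Theta,\phi+\Lambda)$, where $Y$ is the old value of $x$ and $U,Y,\Theta,\Lambda$ depend on $(x,\theta)$. We set

$$X=(U,Y,\Theta),\qquad k=\partial_xX,\qquad w=\partial_x\Lambda+B(k),$$

and denote $\partial_\theta$ by a prime. By Eq. (1), the conditions (2) become

$$\Lambda'+B(X')=0,\qquad \hat g(X',\xi)=0,\qquad \hat g(X',k)=0, \tag{4}$$

$$\hat g(k,k)=-\rho^2w^2. \tag{5}$$

We introduce two auxiliary unknowns: a slope $s$, and $p=\hat g(k,\xi)$. The slope defines the plane $P$ spanned by $\xi$ and $v=\partial_Y+s\,\partial_\Theta$. Let $e$ be the unit normal of $P$. We require $k=c_1v+c_2\xi\in P$.

For $g_0$ and the identity map, $s=0$, the plane $P$ is Lorentzian, and $k=\partial_Y$ is independent of $\xi$. The differentials of $\hat g(k,\xi)$ and $\hat g(k,k)$ with respect to $k\in P$ are therefore independent. By the implicit function theorem, Eq. (5) and the definition of $p$ determine $k$ as a smooth function of $(X,s,p,w)$ near these reference values. This holds also at the horizon, on the axis and at $x=0$.

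On each circle of constant $x$, we determine $p$ and $w$ from

$$p'=d\xi^\flat(X',k),\qquad w'=dB(X',k), \tag{6}$$

where $\xi^\flat=\hat g(\xi,\cdot)$. At $\theta=0$, we assign them the values they have for $g_0$. Next, with $\nabla$ the connection of $\hat g$, we define the one-form

$$\mathcal E=\hat g(\nabla_xk,\cdot)-\tfrac12w^2\,d\rho^2-\rho^2w\,dB(\cdot,k)$$

and impose $\mathcal E(e)=0$. Since $e$ is orthogonal to $v$ and $\xi$, derivatives of $c_1$ and $c_2$ drop out. With $\Gamma$ the Christoffel symbols, the evolution equations are

$$\partial_xX=k,\qquad 
\partial_xs=\frac{\tfrac12w^2d\rho^2(e)+\rho^2w\,dB(e,k)-\hat g(\Gamma(k,k),e)}{c_1\,\hat g(\partial_\Theta,e)}. \tag{7}$$

The denominator is non-zero near the reference values. We start from $X=(0,0,\theta)$ and $s=0$ at $x=0$.

The right-hand sides of Eq. (7) contain no $\theta$-derivatives, and the derivative $X'$ in Eq. (6) is compensated by integrating in $\theta$. Thus, Eq. (7) is an ordinary differential equation in the space of $C^1$ functions on the circle. In App. A, we show that it has a smooth solution for $0\le x\le1/r_0$, which respects the reflection and is $O(\epsilon)$-close to the identity in $C^1$. The map $(Y,\Theta)$ is therefore an embedding with the stated range. We obtain $\Lambda$ by integrating $\partial_x\Lambda=w-B(k)$ from $\Lambda=0$.

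It remains to check Eq. (4), which holds at $x=0$ by Eq. (3). Any one-form $\alpha$ satisfies

$$d\alpha(X',k)=\partial_\theta[\alpha(k)]-\partial_x[\alpha(X')].$$

Hence Eq. (6) states that the first two expressions in Eq. (4) are independent of $x$, and they vanish. For the third, $\mathcal C=\hat g(X',k)$, we differentiate Eq. (5) in $\theta$ and use $\nabla_xX'=\nabla_\theta k$. This gives $\partial_x\mathcal C=\mathcal E(X')$.

Let $m\in P$ be defined by $\hat g(m,\xi)=0$ and $\hat g(m,k)=1$. Then $X'-\mathcal C\,m$ is parallel to $e$, so that

$$\partial_x\mathcal C=\mathcal E(m)\,\mathcal C.$$

Consequently, $\mathcal C=0$.

Finally, the only $x$-derivatives of the metric in Eq. (6) at $x=0$ are those of $\hat g_{u\theta}$ and $B_\theta$. They vanish by Eq. (3). Thus $p$, $w$ and $k$ take their reference values there, and $\partial_x\Lambda=0$. This completes the proof.

As an application, we multiply the disformal deformation of Kerr [4,5] by a cutoff at large $r$. Result 1 then shows that the disformed Kerr metric takes the form (2) on any given bounded shell containing its horizon, if the disformal parameter is small enough. Whether it can be cast in this form was left open in [8].

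### B. Can every black hole be written in ingoing Kerr form?

The answer is negative, even for circular spacetimes. Let $g_K$ be the Kerr metric with $|a|<M$ and outer horizon $r_+$, and let

$$\Sigma=r^2+a^2\chi^2,\qquad \Delta=r^2-2Mr+a^2,\qquad \mathcal A=(r^2+a^2)^2-a^2\Delta\sin^2\theta .$$

On $r\ge r_1$, with $0<r_1<r_+$, we consider

$$g=g_K-\lambda\,\sigma_\delta\,\frac{M^4\Sigma}{r^6\mathcal A}\left[\Delta\,du-(r^2+a^2)\,dr\right]^2,\qquad 
\sigma_\delta=\frac{\delta^2\sin^2\theta}{\delta^2+\sin^2\theta}, \tag{8}$$

with the fixed number $\lambda=26\cdot5^6$ and small $\delta>0$.

This deformation is admissible, rational in $(r,\chi)$, and connected to Kerr through $\lambda\to0$. The $C^1$ norm of $\sigma_\delta$ is $O(\delta)$, and its $C^2$ norm is bounded. Thus, $\|g-g_K\|_{C^{1,\alpha}}=O(\delta^{1-\alpha})$.

**Result 2.** *For all small $\delta$, the metric (8) does not take the form (2) in any adapted chart that contains the exterior $r>r_+$, regardless of the asymptotic behavior of the chart.*

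To see this, we write the exterior in Boyer-Lindquist coordinates,

$$g=-N^2(1+f)\,dt^2+\rho^2(d\phi_{\rm BL}-\omega\,dt)^2+q,\qquad q=\Sigma\left(\frac{dr^2}{\Delta}+d\theta^2\right).$$

Here $N^2=\Delta\Sigma/\mathcal A$, $\rho^2=\mathcal A\sin^2\theta/\Sigma$ and $\omega=2Mar/\mathcal A$ are the Kerr functions, and $f=\lambda\sigma_\delta M^4\Delta/r^6$. We take $\delta$ so small that $f\le3$ in the exterior.

Suppose that a chart $(\bar u,\bar r,\bar\theta,\bar\phi)$ satisfies Eq. (2). Since $\partial_{\bar\theta}$ is orthogonal to both Killing vectors, $\partial_{\bar\theta}t=\partial_{\bar\theta}\phi_{\rm BL}=0$. Hence

$$c=\partial_{\bar r}t,\qquad c\,\Omega=\partial_{\bar r}\phi_{\rm BL}$$

are constant along each curve $\bar r={\rm const}$, as long as it stays in the exterior. We have $c\ne0$, because $\partial_{\bar r}$ is null. The conditions $g_{\bar r\bar\theta}=g_{\bar r\bar r}=0$ now give

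$$q=c^2F\,d\bar r^2+L^2d\bar\theta^2,\qquad F=N^2(1+f)-\rho^2(\Omega-\omega)^2>0, \tag{9}$$

with $L>0$, including on the axis.

We first bound $\Omega$. A curve $\bar r={\rm const}$ that starts on the northern half-axis in the exterior must end on the southern one. It therefore first reaches either the equator or an off-axis point of the horizon.

- On the equator, $N\le1$, $\rho\ge2M$ and $|\omega|\le1/(2M)$. Thus $F>0$ implies $|\Omega|\le3/(2M)$.
- At the horizon, $F\ge0$ forces $\Omega=a/(2Mr_+)$, which obeys the same bound.

Since $|\omega|\le1/(2M)$ on the axis as well, we find there

$$|\Omega-\omega|\le2/M. \tag{10}$$

We next show that the coordinate lines near the northern axis must focus. Let $\ell$ and $\varsigma$ be arc length along the $\bar r$- and $\bar\theta$-lines. The Gauss curvature of Eq. (9) is

$$\mathcal K=-\frac{\partial_\ell^2L}{L}-\frac{\partial_\varsigma^2\sqrt F}{\sqrt F}.$$

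On the axis, $F=N^2$, $\partial_\varsigma F=0$ and $\partial_\ell=\pm N\partial_r$. Moreover,

$$\partial_\varsigma^2F=D^2F-\frac{\partial_\ell L}{L}\,\partial_\ell N^2,$$

where $D^2$ is the $q$-Hessian in the unit direction transverse to the axis, taken at fixed $\Omega$. Combining these relations yields

$$N^2\frac{d^2L}{dr^2}+\left(\mathcal K+\frac{D^2F}{2N^2}\right)L=0 .$$

On the axis, $D^2\rho^2=2$ and $D^2\sigma_\delta=2/(r^2+a^2)$. Therefore,

$$\frac{d^2L}{dr^2}+\left[Q(r)+\frac{\lambda M^4}{r^6}-\frac{(\Omega-\omega)^2}{N^4}\right]L=0, \tag{11}$$

where $Q=\mathcal K/N^2+D^2N^2/(2N^4)$ depends only on the Kerr metric.

For $\lambda=0$, Eq. (11) must hold in the usual ingoing Kerr chart. There, $L=\sqrt{r^2+a^2}$ and $\Omega=a/(r^2+a^2)$, so that $(\Omega-\omega)/N^2=a/(r^2+a^2)$. Inserting these values gives $Q=0$.

On $4M\le r\le5M$, we have $N^2\ge1/2$. By Eq. (10), the bracket in Eq. (11) is then at least $(26-16)/M^2>\pi^2/M^2$. Sturm's comparison theorem forces $L$ to vanish in this interval. This contradiction proves Result 2.

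The conjecture of [8] is thus false in general, and the $C^2$ norm in Result 1 cannot be replaced by $C^{1,\alpha}$ for any $\alpha<1$. The proof uses the metric only in the closed northern hemisphere. Adding a non-circular deformation supported in the southern exterior therefore gives non-circular counterexamples. There is no conflict with [9], since the obstruction is global.

## IV. Lewis-Papapetrou form beyond circularity

### A. Line element and range of validity

The obstruction above is a caustic. We avoid it by using coordinates that solve elliptic equations. We propose the line element

$$
\begin{aligned}
ds^2={}&-N^2d\tau^2+e^{2\mu}\left[(dr+\beta^rd\tau)^2+\frac{r^2}{1-\chi^2}(d\chi+\beta^\chi d\tau)^2\right]\\
&+e^{2\nu}r^2(1-\chi^2)\,(d\phi-\omega\,d\tau+b\,dr)^2,
\end{aligned}\tag{12}
$$

in which the meridional shift derives from a stream function,

$$\beta^r=\frac{\partial_\chi\Psi}{r^2e^{2\mu+\nu}},\qquad \beta^\chi=-\frac{\partial_r\Psi}{r^2e^{2\mu+\nu}}. \tag{13}$$

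The six functions $N,\mu,\nu,\omega,b,\Psi$ are smooth on $[r_0,\infty)\times[-1,1]$ and satisfy

$$N>0,\qquad \mu=\nu\ \text{ and }\ \partial_r\Psi=0\ \text{ at }\chi=\pm1. \tag{14}$$

Every such choice gives a smooth Lorentzian metric, including on the axis, so no horizon singularity or change of signature can be introduced by accident. For $b=\Psi=0$, Eq. (12) is the circular Lewis-Papapetrou form.

To specify the spacetimes covered, we use Cartesian coordinates $(t,\mathbf y)$ on the region $\varrho=|\mathbf y|\ge R_0$, with $\xi=\partial_t$ and $\psi$ the rotation about the $y_3$-axis. The metric is smooth up to the inner boundary. We assume:

- **(H1)** The slices $t={\rm const}$ are spacelike, and $t$ increases to the future.
- **(H2)** The components differ from those of Minkowski spacetime by $O(\varrho^{-1})$, and $g_{ti}=O(\varrho^{-2})$. Each derivative gains one power of $1/\varrho$.
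- **(H3)** Every point lies on a future-directed timelike curve that starts in the asymptotic region and ends on the inner boundary.

Assumption (H3) is automatic if the inner boundary is a smooth future event horizon and the interior is the domain of outer communication. Indeed, every interior point then communicates with the asymptotic region in both directions, and the horizon can be reached from there. It also holds if we include a thin layer behind such a horizon, because timelike curves cross the horizon inward.

**Result 3.** *Every stationary, axisymmetric metric satisfying (H1)-(H3) takes the form (12)-(14) in one smooth adapted chart that covers the whole region. The inner boundary lies at $r=r_0$. At infinity, $N\to1$, while $\mu$, $\nu$, $r\omega$, $rb$, $\beta^r$ and $r\beta^\chi$ tend to zero.*

The main step is to construct stationary maximal slices that cross the horizon. Existing theorems for stationary spacetimes [13,14] treat the case without a black hole, or slices that end on a bifurcation surface, which a non-Killing horizon need not have. Horizon-regular maximal slicings have been used numerically in [15]. Our proof combines Bartnik's gradient estimate [16] with a height bound that follows from (H3).

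### B. Maximal slices through the horizon

We first attach an auxiliary shell $R_0/2\le\varrho\le R_0$. In terms of the lapse $\alpha$, shift $\beta$ and spatial metric $h$ of the $t$-slices, an inward future-directed timelike vector exists exactly where

$$\alpha\,|d\varrho|_h+\beta(\varrho)>0.$$

By (H3), this holds at $\varrho=R_0$. We extend $(\alpha,\beta,h)$ smoothly and invariantly, such that the metric is Minkowskian near $\varrho=R_0/2$. We then increase $\alpha$ inside the shell until the inequality holds throughout. By convexity of the light cones, the shell carries an inward timelike vector field. Thus, (H1)-(H3) hold for the extension.

We seek $\tau=t-T(\mathbf y)$ with timelike gradient. For a spatial covector $p$ such that $dt-p$ lies in the same timelike half-cone as $dt$, we define

$$\mathcal L(\mathbf y,p)=\sqrt{-g}\,\sqrt{-g^{-1}(dt-p,dt-p)} .$$

The allowed $p$ form a convex set containing $0$, on which $\mathcal L_{pp}$ is negative definite. The mean curvature of the slices $\tau={\rm const}$ is

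$$H[T]=-\frac1{\sqrt{-g}}\,\partial_i\,\mathcal L_{p_i}(\mathbf y,dT). \tag{15}$$

By (H2), $H[0]=O(\varrho^{-3})$.

We fix $R_1$ so large that the following properties hold for $\varrho\ge R_1$. The vector $\xi$ is uniformly timelike, all allowed $p$ obey $|p|\le2$, and $-\mathcal L_{pp}$ is bounded below by a positive constant. Moreover,

$$\pm H[\pm\varrho^{-1/2}]=-\tfrac14\varrho^{-5/2}+O(\varrho^{-3})<0. \tag{16}$$

Below, $C$ denotes constants that do not depend on the large outer radius $R$.

**Causal bound.** Let $T$ define spacelike slices on $R_0/2\le\varrho\le R$ and vanish on the inner boundary. Then

$$-C\le T(\mathbf y)\le T(\mathbf y')+C\qquad\text{for }|\mathbf y|\le2R_1,\quad R_1\le|\mathbf y'|\le2R_1. \tag{17}$$

To see this, note that (H3) and stationarity provide timelike curves from the $\xi$-orbit of $\mathbf y'$ to that of $\mathbf y$, and from there to the inner boundary. Timelike curves can be perturbed at their ends. By compactness, we may thus choose them with uniformly bounded extent in $t$ and in $\varrho$. Since $\tau$ increases along them, Eq. (17) follows.

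**Dirichlet problem.** For $0\le\kappa\le1$, we consider

$$H[T]=(1-\kappa)H[0],\qquad T=0\ \text{ at }\varrho=R_0/2\text{ and }\varrho=R. \tag{18}$$

At $\kappa=0$, the solution is $T=0$. The linearized operator is elliptic and has no zeroth-order term, so the set of solvable $\kappa$ is open. For fixed $R$, Eq. (17) and $|dT|\le2$ for $\varrho\ge R_1$ bound $|T|$ uniformly in $\kappa$. In App. B, we show that solutions of Eq. (18) with bounded $|T|$ have smoothly convergent subsequences with spacelike limits. The set of solvable $\kappa$ is thus also closed, and we obtain a solution at $\kappa=1$. Strict concavity of $\mathcal L$ makes it unique, and hence axisymmetric.

**Removing the outer boundary.** We multiply $\partial_i\mathcal L_{p_i}=0$ by $T$ and integrate by parts. This gives

$$\int\left[\mathcal L_p(\mathbf y,0)-\mathcal L_p(\mathbf y,dT)\right]\cdot dT\;d^3y=\int\sqrt{-g}\,H[0]\,T\,d^3y. \tag{19}$$

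Let $J^2=\int_{\varrho\ge R_1}|dT|^2d^3y$. By concavity, the integrand on the left is non-negative, and the integral is at least $J^2/C$. Since $T$ vanishes at $\varrho=R$, Hardy's inequality gives

$$\int_{\varrho\ge R_1}\frac{T^2}{\varrho^2}\,d^3y\le4J^2 .$$

Averaging Eq. (17) over $\mathbf y'$ then yields $|T|\le C(1+J)$ for $\varrho\le2R_1$. Because $\varrho\,H[0]$ is square integrable, the right-hand side of Eq. (19) is at most $C(1+J)$. Hence $J\le C$, and $|T|\le C$ for $\varrho\le2R_1$.

By Eq. (16), the functions $\pm(C+\varrho^{-1/2})$ are barriers for $\varrho\ge R_1$. The maximum principle thus gives $|T|\le C$ everywhere. By App. B, a subsequence converges as $R\to\infty$. The limit is a bounded, axisymmetric solution of $H[T]=0$ whose slices are uniformly spacelike.

**Decay.** For large $R$, the rescaled functions $T_R(\mathbf y)=T(R\mathbf y)/R$ have bounded gradient on $1/2<|\mathbf y|<2$ and solve uniformly elliptic equations. Interior estimates [17, Chs. 6, 13] bound all their derivatives. We may then read Eq. (15) as a linear equation for $T_R$, with uniformly smooth coefficients $-\int_0^1\mathcal L_{pp}(R\mathbf y,s\,dT_R)\,ds$ and a source of order $R^{-2}$. Since $T_R=O(1/R)$, Schauder estimates give $\partial^jT=O(\varrho^{-j})$.

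In the coordinates $(\tau,\mathbf y)$, the metric therefore still approaches Minkowski spacetime as $O(\varrho^{-1})$, with derivatives. We now discard the auxiliary shell.

### C. Coordinates on the slices

As in Eq. (1), we decompose the induced metric on the plane $y_2=0$ as $h=q+\rho^2(d\phi+B)^2$. The metric $q$ is smooth, reflection symmetric, and Euclidean up to $O(\varrho^{-1})$. We introduce isothermal coordinates for $q$, as is familiar for axisymmetric initial data [18].

In the variable $\zeta=1/(y_3+iy_1)$, the region together with the point at infinity is a closed disk. The Beltrami coefficient of $q$ is smooth for $\zeta\ne0$, and it is Lipschitz and vanishes at $\zeta=0$. By the uniformization theorem and its regularity theory [19], there is a unique $q$-conformal map $\Xi$ onto a round disk centered at $0$, with $\Xi(0)=0$ and $d\Xi(0)={\rm id}$. It is a $C^{1,\alpha}$ diffeomorphism, smooth up to the boundary away from $\zeta=0$. By uniqueness, it commutes with the reflection.

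Setting $re^{i\theta}=1/\Xi$, we obtain

$$q=e^{2\mu}(dr^2+r^2d\theta^2),\qquad \rho=e^\nu r\sin\theta,$$

with the inner boundary at constant $r=r_0$. The Jacobian of $(y_1,y_3)\mapsto(r\sin\theta,r\cos\theta)$ tends to the identity at infinity, so $\mu,\nu\to0$. Smoothness on the axis requires $\mu=\nu$ there.

Next, we replace $\phi$ by $\phi+\int_0^\theta B_\theta\,d\theta$. This shift is even and periodic in $\theta$, and it leads to $B=b\,dr$, with

$$b=B_r(r,0)+\int_0^\theta dB(\partial_\theta,\partial_r)\,d\theta .$$

In Cartesian components, $B=O(\varrho^{-2})$ and $dB=O(\varrho^{-3})$, so $b=O(r^{-2})$. The metric now has the form (12), with $\omega=-g(\xi,\psi)/g(\psi,\psi)=O(r^{-3})$. Its lapse tends to one and its shift to zero.

Finally, stationary slices are maximal exactly if their shift is divergence free. Since $\sqrt h=r^2e^{2\mu+\nu}$ in the coordinates $(r,\chi,\phi)$, this means

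$$\partial_r\!\left(r^2e^{2\mu+\nu}\beta^r\right)+\partial_\chi\!\left(r^2e^{2\mu+\nu}\beta^\chi\right)=0 .$$

The half-strip is simply connected, so Eq. (13) follows. On the axis $d\chi=0$, whence $\beta^\chi=0$ and $\partial_r\Psi=0$. This completes the proof of Result 3.

### D. Examples of black holes included in the parameterization

The black holes of [3] are included on $r\ge r_1>0$ whenever $M(r,\chi)\ge0$ and $M(r,\chi)=M+O(1/r)$, with derivatives. The slices $u-r={\rm const}$ are spacelike, and the ingoing null vector $-\partial_r$ can be tilted to an inward timelike one, which gives (H3). Subtracting $2M\ln r$ from the time function at large $r$ gives (H2). The counterexample (8) is included for the same reasons when $\delta$ is small.

The disformed Kerr metric [4,5] is $g_K-D\,dt_D^2$, where $t_D$ is Doran's time function [20]. It is included for every $D>-1$. The slices of $t_D$ are spacelike and their normal flow is ingoing, which gives (H1) and (H3). To obtain (H2), we use the time $\sqrt{1+D}\,t_D-\int v\,dr/(1-v^2)$, with $v^2=2M/[(1+D)r]$ and the integrand cut off below a large radius.

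The geometry of the horizon can be read off directly. If the inner boundary is the future horizon, then $g^{rr}=0$ there, i.e., $\partial_\chi\Psi=r^2e^{\mu+\nu}N$ at $r=r_0$. Its generator is

$$\partial_\tau-\beta^\chi\partial_\chi+\omega\,\partial_\phi .$$

This is a constant combination of $\xi$ and $\psi$ exactly if $\partial_r\Psi=\partial_\chi\omega=0$ at $r_0$.

## V. Can five functions suffice?

Subtracting four coordinate functions from ten metric components suggests that six is minimal. We make this precise by counting Taylor coefficients, a classical method reviewed in [21].

By a parameterization with $n$ functions, we mean a smooth rule that gives the metric components in adapted coordinates. Its arguments are $(r,\chi)$, finitely many constants, and $n$ smooth functions of $(r,\chi)$ together with their derivatives up to a fixed order $m$. Both Eq. (2) and Eq. (12) are of this type.

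**Result 4.** *For every parameterization with $n\le5$, there are smooth, compactly supported, stationary and axisymmetric deformations of Kerr that it does not contain, even locally. They can be chosen arbitrarily small in any $C^l$ norm.*

To see this, we fix an off-axis point in the exterior. The Taylor coefficients up to order $j$ of a stationary, axisymmetric metric form an open subset of a space of dimension $10\binom{j+2}{2}$. All coefficients near those of Kerr are realized by small deformations, obtained by multiplying polynomials in $(r,\chi)$ with a fixed cutoff.

Suppose that the metric is locally contained in the parameterization. Its coefficients are then smooth functions of the constants, of the $(j+m)$-jets of the $n$ functions, and of the $(j+1)$-jets of the four functions that relate the two adapted charts. The number of these variables is at most

$$5\binom{j+m+2}{2}+4\binom{j+3}{2}+O(1)=\tfrac92j^2+O(j).$$

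For large $j$, this is less than $10\binom{j+2}{2}=5j^2+O(j)$. A smooth image of a lower-dimensional space has measure zero, so almost all of these deformations are missed.

Small deformations of Kerr satisfy (H1)-(H3). The parameterization (12) is therefore both general and minimal.

## VI. Conclusions and outlook

Six functions are necessary and sufficient to describe stationary, axisymmetric black holes satisfying (H1)-(H3), from the horizon to infinity. The ingoing Kerr form of [8] achieves this in a $C^2$ neighborhood of Kerr, which extends the local, analytic result of [9] to a global, smooth one. It misses black holes in every $C^{1,\alpha}$ neighborhood. Observational bounds derived in that form thus apply to all deformations with small enough curvature deviations, but not to all deformations with small metric deviations. The line element (12) has no such restriction.

Several questions remain. First, the coordinates of Eq. (12) are defined through elliptic equations, and we do not have a closed expression for rotating Kerr in its horizon-penetrating version. Such an expression, or a convergent expansion, would help in fitting data.

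Second, the function $\Psi$ enters Eq. (12) through its first derivatives. We do not know whether an equally general six-function form exists in which all functions enter algebraically.

Third, we have not classified the residual coordinate freedom of Eq. (12), which includes the choice of the auxiliary shell. Fixing it by a condition at the horizon would be a step toward using the six functions as invariants of a black hole.

## Appendix A: Solution of the radial evolution

We extend $g_0$ and $g-g_0$ slightly to $x<0$ by Seeley's extension operator [22], which preserves the symmetries and is bounded in $C^2$. Let $\mathcal B_j$ be the space of $C^j$ quadruples $z=(U,Y,\Theta-\theta,s)$ on the circle, with the first two entries even and the last two odd. Equations (6) and (7) take the form $\partial_xz=\mathcal F_g(x,z)$. For $g_0$, the identity map gives the solution $z_0=(0,x,0,0)$.

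The fields $\hat g$, $\rho^2$ and $\sin\theta\,B$ differ from their reference values by $O(\epsilon)$ in $C^2$. Hence $dB$ does so in $C^0$. The identity

$$\sin^2\theta\,dB=\sin\theta\,d(\sin\theta\,B)-\cos\theta\,d\theta\wedge(\sin\theta\,B)$$

shows that $\rho^2dB$ does so in $C^1$.

Let $d=\epsilon+\|z-z_0\|_{C^1}$ be small. The right-hand side of Eq. (6) differs uniformly by $O(d)$ from the reference one, which is Lipschitz in $(p,w)$. By Grönwall's inequality, $(p,w)$ exists for $|\theta|\le2\pi$ and is $O(d)$-close to its reference value in $C^1$. The right-hand side is odd under reflection about both $\theta=0$ and $\theta=\pi$. By uniqueness, $(p,w)$ is even about both points, and hence periodic. It follows that $\mathcal F_g$ preserves the parities.

Equation (7) is a pointwise function of $(X,s,p,w)$, whose coefficients are all $O(\epsilon)$-close to the reference ones in $C^1$. Therefore,

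$$\|\mathcal F_g(x,z)-\mathcal F_{g_0}(x,z_0)\|_{C^1}\le C\left(\epsilon+\|z-z_0\|_{C^1}\right),$$

with $C$ depending only on $g_0$. Since $g$ is smooth, $\mathcal F_g$ is smooth on $\mathcal B_j$ within this $C^1$ neighborhood, and uniformly Lipschitz there for $j=1$. The Picard-Lindelöf theorem and Grönwall's inequality give a solution on $[0,1/r_0]$, with $z-z_0$ and $\partial_x(z-z_0)$ of order $\epsilon$ in $\mathcal B_1$.

For $j\ge2$, the derivative $\partial_\theta^j\mathcal F_g$ is affine in $\partial_\theta^jz$, with coefficients controlled by $\|z\|_{C^{j-1}}$. By induction, all $C^j$ norms stay finite on the same interval. Smoothness in $x$ then follows from the equation.

## Appendix B: Compactness of slices with bounded height

We first recall Bartnik's gradient estimate [16] and, for completeness, his proof. Let $S=\{\tau=0\}$ for a solution of Eq. (18), with unit normal $n$ and second fundamental form $A$. Let $V=-\alpha\nabla t$ be the unit normal of the original slices, and $W=-g(n,V)\ge1$. The estimate is

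$$W\le2\exp(K\sup|T|), \tag{B1}$$

with $K$ independent of $R$ and $\kappa$.

By stationarity and (H2), all ambient quantities below are bounded in frames adapted to $V$. Unit vectors tangent or normal to $S$ have components $O(W)$ in these frames. Let $a_1$ be the principal curvature of largest modulus. Differentiating $W$ and $t$ along $S$, and using the Codazzi equation, gives

$$|\nabla_SW|\le|a_1|W+CW^2,\qquad \Delta_SW\ge W|A|^2-C(W^3+W^2|A|),$$

$$|\nabla_St|^2=(W^2-1)/\alpha^2,\qquad |\Delta_St|\le CW^2 .$$

Since the trace of $A$ is bounded, $|A|^2\ge\tfrac43a_1^2-C$. Hence

$$\Delta_S\ln W\ge\tfrac15|\nabla_S\ln W|^2-CW^2 .$$

Consider a maximum of $\ln W+K|t|$ on $S$. If it is interior, it is a maximum of one of $\ln W\pm Kt$. Then $|\nabla_S\ln W|=K|\nabla_St|$, and $K^2(W^2-1)\le C(1+K)W^2$.

If it lies on the boundary, where $t=0$, the tangential part of $V$ is parallel to the inward unit conormal $e_1$. The boundary has bounded mean curvature vector, so $A(e_1,e_1)=O(W)$ and $|e_1(W)|\le CW^2$. The maximum condition then gives $K\sqrt{W^2-1}\le CW$.

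In both cases, $W\le2$ at the maximum if $K$ is large. This proves Eq. (B1).

Where $\xi$ is spacelike, we must still exclude that a limit of slices becomes tangent to $\xi$. We choose an invariant timelike field $Z$ with $Z(t)=1$, equal to $\xi$ near the inner boundary and for $\varrho\ge R_1$. Each $Z$-line meets $S$ exactly once, because $\tau$ increases along it and $T$ is bounded. In coordinates comoving with $Z$, the slice is thus a graph with zero boundary values.

Equation (B1) bounds the gradient of this graph and makes its mean curvature equation uniformly elliptic. Standard estimates [17, Chs. 6, 13] bound all derivatives. Any sequence of solutions with bounded $|T|$ therefore has a subsequence that converges smoothly on compact sets to a connected spacelike hypersurface.

On the limit, $N=-g(\xi,n)$ is non-negative, and it is positive wherever $\xi$ is timelike, in particular on the boundary. Translation along $\xi$ preserves the prescribed mean curvature, so $N$ solves a Jacobi equation $\Delta_SN=cN$ with smooth $c$. By the strong maximum principle, $N>0$ everywhere. The limit is thus transverse to $\xi$, and the functions $T$ themselves converge smoothly on compact sets.
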